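\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}{Remark}

\newcommand\Zset{\mathbb{Z}}
\newcommand\Rset{\mathbb{R}}
\newcommand\Esp{\mathbb{E}}
\newcommand\ind{\mathbf{1}}

\title{A short proof and a correction of a non-central limit theorem for quadratic forms of random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lavancier and Philippe stated a non-central limit theorem for quadratic forms of long memory Gaussian fields on $\Zset^d$ under an integrability condition {\bf (H)}. We show that this statement is false in every dimension $d\geq2$, even for summable coefficients. We prove a corrected version by dominated convergence with a single majorant. The corrected condition is equivalent to {\bf (H)} when $d=1$, and whenever the homogeneous part of the filter or of the generating function has a modulus that is even in each coordinate. We also characterize the convergence under {\bf (H)} alone.
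\end{abstract}

\section{Introduction}

Empirical covariances, integrated periodograms and Whittle contrasts are quadratic in the observations. Under long memory their fluctuations need not be Gaussian \citep[see][for a review]{GT}. This paper is concerned with the non-Gaussian limit for fields indexed by $\Zset^d$.

The framework is the following. Let $E=[-\pi,\pi]^d$ and let $W$ be the Gaussian white noise spectral measure on $\Rset^d$, normalized to have Lebesgue control measure. Given $a\in L^2(E)$ and $g\in L^1(E)$, put
\begin{equation}\label{x}
X_k=\int_E a(x)e^{i\langle k,x\rangle}dW(x),\qquad
g_k=\int_E g(t)e^{i\langle k,t\rangle}dt,\qquad k\in\Zset^d,
\end{equation}
and consider the quadratic forms
\begin{equation}\label{qn}
Q_n=\frac1{n^d}\sum_{k,l\in A_n}g_{k-l}X_kX_l,\qquad A_n=\{1,\dots,n\}^d.
\end{equation}
Every summable sequence $(g_k)$ arises in this way, with $g$ bounded.

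In dimension $d=1$, non-central limits for $Q_n$ were obtained by \citet{Ros}, \citet{FT} and \citet{TT}. \citet{BGT} treat the continuous time analogue more simply, by passing to the limit in the kernel of a double Wiener--It\^o integral. Their kernel is not periodic, and its integrability comes from a power counting lemma of \citet{TT}.

In dimension $d>1$, isotropic fields are studied by \citet{DLS}. Theorem 2 of \citet{LP} allows general homogeneous singularities, subject to one integrability condition {\bf (H)}. That theorem cannot be proved at its stated strength, because it is false for $d\geq 2$. Two frequencies on opposite faces of $E$ may coincide on the torus, and {\bf (H)} does not control their interaction. That singularities away from the origin can affect such limits was already observed in Remark 4.2 of \citet{DM}.

Our proof starts from the rescaled double integral used in \citet{LP}, a device that goes back to \citet{DM}. As in \citet{BGT}, we pass to the limit directly in the kernel. The added ingredient is the reverse triangle inequality on the circle. It turns the usual periodic bound on the Dirichlet kernel \citep[see for example][]{Dah} into a bound that does not depend on $n$. No splitting of the error and no change of the domain of integration is then needed.

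Section \ref{sec:conv} recalls the original statement, gives the corrected theorem with some models to which it applies, and proves it. Section \ref{sec:alone}, which is not used in that proof, gives a further range in which {\bf (H)} suffices, and then the counterexample.

\section{Convergence of quadratic forms}\label{sec:conv}

The letters $c$ and $C$ denote positive constants that do not depend on $n$.

\subsection{The statement of Lavancier and Philippe}

We work under the same structural assumption as \citet{LP}.

\medskip\noindent
{\bf (A):} On $E$ we have $a(-x)=\overline{a(x)}$, $g(-x)=\overline{g(x)}$, $a=\tilde aL_1$ and $g=\tilde gL_2$. The functions $\tilde a$ and $\tilde g$ are positively homogeneous on $\Rset^d$, of degrees $\alpha$ and $2\beta$. Each $L_i$ is bounded, and is continuous and non-zero at the origin.

\medskip
Put $F=|\tilde a|^2$ and $G=|\tilde g|$. These functions are even, as one sees by letting $s\downarrow0$ in $s^{-\alpha}|a(sx)|=s^{-\alpha}|a(-sx)|$, and likewise for $g$. With $w(z)=\prod_{j=1}^d(1+|z_j|)^{-1}$, the condition of \citet{LP} reads, after the substitution $x\to-x$,
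\[
\textbf{(H):}\quad J(F,G):=\iint F(x)F(y)\Big[\int G(t)\,w(x-t)\,w(y-t)\,dt\Big]^2dx\,dy<\infty .
\]
We denote the integral in brackets by $M(x,y)$.

Write $I_W$ for the double Wiener--It\^o integral with respect to $W$, and set
\begin{gather*}
Z_n=n^{d+2\alpha+2\beta}(Q_n-\Esp Q_n),\qquad H(z)=\prod_{j=1}^d\frac{e^{iz_j}-1}{iz_j},\\
K(x,y)=L_1(0)^2L_2(0)\,\tilde a(x)\tilde a(y)\int_{\Rset^d}\tilde g(t)H(x+t)H(y-t)\,dt .
\end{gather*}
The rescaled noise $W_n(B)=n^{d/2}W(B/n)$ has the same law as $W$. Theorem 2 of \citet{LP} asserts that {\bf (A)} and {\bf (H)} imply
\begin{equation}\label{cv}
Z_n-I_{W_n}(K)\overset{L^2}{\longrightarrow}0,
\qquad\text{and hence}\qquad
Z_n\overset{\mathcal L}{\longrightarrow}I_W(K).
\end{equation}

\begin{rem}
In \citet{LP}, $W_n$ is identified with $W$ and \eqref{cv} is written $Z_n\to I_W(K)$ in $L^2$. This is exactly what \eqref{cv} says if, at stage $n$, the field is built from the noise $B\mapsto n^{-d/2}W(nB)$. For a fixed field the rescaling has to be kept, since the kernel $n^dK(nx,ny)$ of $I_{W_n}(K)$ with respect to $W$ tends weakly to zero.
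\end{rem}

\subsection{Main result: non-central limit theorem}

The corrected condition compares the coordinates of $x$ and $t$ in absolute value. Let
\[
\rho(x,t)=\prod_{j=1}^d\frac1{1+\big||x_j|-|t_j|\big|}
\]
and consider
\[
\textbf{(H*):}\quad J^*(F,G):=\iint F(x)F(y)\Big[\int G(t)\,\rho(x,t)\,\rho(y,t)\,dt\Big]^2dx\,dy<\infty .
\]

\begin{theo}\label{main}
Assume {\bf (A)}. The convergence \eqref{cv} holds in each of the following cases:
\begin{itemize}
\item[(a)] {\bf (H*)} is satisfied;
\item[(b)] {\bf (H)} is satisfied, and $a$ or $g$ vanishes outside $\theta E$ for some $0<\theta<1$.
\end{itemize}
Moreover, if {\bf (H)} is satisfied and $0<\theta<1$, then \eqref{cv} holds if and only if the variable obtained from $Z_n$ on replacing $g$ by $g\ind_{E\setminus\theta E}$ tends to $0$ in $L^2$.
\end{theo}

Thus only the frequencies near the boundary of $E$ can invalidate the original statement. The proof is given in Section \ref{sec:proof} and does not use the two lemmas that precede it.

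\subsection{Some models satisfying the hypothesis {\bf (H*)}}

Let $\sigma$ and $\tau$ range over the $2^d$ maps $x\mapsto(\pm x_1,\dots,\pm x_d)$. Call a function $U\geq0$ \emph{balanced} if $U(\sigma x)\leq CU(x)$ for all $\sigma$ and $x$. Expanding the square in {\bf (H)} gives the cyclic integral
\[
\int F(x)F(y)G(s)G(t)\,w(x-s)w(x-t)w(y-s)w(y-t)\,ds\,dt\,dx\,dy .
\]
Hence $J(F,G)=J(G,F)$, and similarly $J^*(F,G)=J^*(G,F)$.

\begin{lem}\label{bal}
For all measurable $F,G\geq0$ we have $J(F,G)\leq J^*(F,G)$. If $F$ or $G$ is balanced, then also $J^*(F,G)\leq CJ(F,G)$, so that {\bf (H)} and {\bf (H*)} are equivalent.
\end{lem}

\begin{proof}
Since $\rho(x,t)=\max_\sigma w(\sigma x-t)$, the bracket in {\bf (H*)} lies between $M(x,y)$ and $\sum_{\sigma,\tau}M(\sigma x,\tau y)$. If $F$ is balanced, a change of variables gives $\iint F(x)F(y)M(\sigma x,\tau y)^2dx\,dy\leq CJ(F,G)$ for each term. If $G$ is balanced, exchange $F$ and $G$.
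\end{proof}

So the original statement is true without change when $d=1$. In any dimension, it is true as soon as one of $F$ and $G$ is a product of powers of the $|x_j|$, or is bounded above and away from zero on the unit sphere. In particular it holds for every filter when $\tilde g=1$, which is the case of the empirical covariances. In the examples of \citet{LP}, {\bf (H)} is always checked with $G$ replaced by the balanced majorant $C\prod_j|t_j|^{2\beta/d}$, and this amounts to checking {\bf (H*)}.\footnote{The range of exponents in their Lemma 4 needs a separate restriction. For $\tilde a(x)=|x_1+px_2|^{\alpha_p}|x_1+qx_2|^{\alpha_q}$ and $\tilde g=1$, the pairs $x,y$ at bounded distance from each other and from the line $x_1+px_2=0$ contribute at least $c\int_1^\infty r^{4\alpha_q}dr$ to $J$. So {\bf (H)} requires $\alpha_q<-1/4$, and likewise $\alpha_p<-1/4$.}

Their main example, Lemma 3, can be treated without power counting. For $p,v\geq0$ on $\Rset$, the inequalities of Cauchy--Schwarz and Young give
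\begin{equation}\label{young}
\iint p(r)p(s)\,(v*v)(r-s)^2\,dr\,ds\leq\|p\|_2^2\,\|v*v\|_2^2\leq\|p\|_2^2\,\|v\|_{4/3}^4 .
\end{equation}

\begin{lem}
Suppose that $F(x)\leq C\prod_j|x_j|^{2\alpha/d}$ and $G(t)\leq C\prod_j|t_j|^{2\beta/d}$, where $\alpha,\beta>-d/2$ and $\alpha+\beta<-d/4$. Then {\bf (H*)} holds.
\end{lem}

\begin{proof}
By Lemma \ref{bal}, it suffices to bound $J$ for the two majorants. This integral factorizes, so let $d=1$. On a unit interval, $w$ varies by a factor at most $2$, and the integrals of $|x|^{2\alpha}$ and $(1+|x|)^{2\alpha}$ are comparable. We may therefore take $F(x)=(1+|x|)^{2\alpha}$, and likewise $G(t)=(1+|t|)^{2\beta}$.

By symmetry, assume $\alpha\leq\beta$. The hypotheses give $\beta<1/4$. If $\beta\leq-1/4$, raise it to $-1/8$, which increases $J$ and preserves the hypotheses. Now $|\beta|<1/4$, so $v(r)=(1+|r|)^{|\beta|-1}$ belongs to $L^{4/3}$. Peetre's inequality $(1+|t|)^\beta\leq(1+|x|)^\beta(1+|x-t|)^{|\beta|}$ yields
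\[
M(x,y)\leq(1+|x|)^\beta(1+|y|)^\beta\,(v*v)(x-y).
\]
Apply \eqref{young} with $p(r)=(1+|r|)^{2\alpha+2\beta}$, which belongs to $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

We use two standard facts about square integrable kernels that satisfy $\phi(-z)=\overline{\phi(z)}$ \citep[Chapters 4 and 5]{Maj}. First, the product $\int\phi_1dW\int\phi_2dW$ minus its mean equals $I_W(\phi_1\otimes\phi_2)$. Second,
\begin{equation}\label{iso}
\Esp\, I_W(\phi)^2\leq2\|\phi\|_2^2,\qquad\text{with equality if }\phi(x,y)=\phi(y,x).
\end{equation}

\begin{proof}
Define
\begin{gather*}
a_n(x)=\tilde a(x)L_1(x/n)\ind_{nE}(x),\qquad g_n(t)=\tilde g(t)L_2(t/n)\ind_{nE}(t),\\
h_n(z)=n^{-d}\sum_{k\in A_n}e^{i\langle k,z\rangle/n}.
\end{gather*}
By homogeneity, the two integrals in \eqref{x} are equal to
\[
n^{-d/2-\alpha}\int a_n(x)e^{i\langle k,x\rangle/n}dW_n(x)
\quad\text{and}\quad
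n^{-d-2\beta}\int g_n(t)e^{i\langle k,t\rangle/n}dt .
\]
Substituting them in \eqref{qn} gives $Z_n=I_{W_n}(K_n)$, where
\begin{equation}\label{Kn}
K_n(x,y)=\int a_n(x)\,a_n(y)\,g_n(t)\,h_n(x+t)\,h_n(y-t)\,dt .
\end{equation}
By \eqref{iso}, it suffices to prove that $K_n\to K$ in $L^2(\Rset^{2d})$. The integrand in \eqref{Kn} converges pointwise to that of $K$, because $h_n(z)$ is a Riemann sum for $\int_{[0,1]^d}e^{i\langle u,z\rangle}du=H(z)$. It remains to dominate it.

Let $[r]_n$ be the distance from $r\in\Rset$ to $2\pi n\Zset$. Summing the geometric series and using $\sin u\geq2u/\pi$ on $[0,\pi/2]$, we get
\begin{equation}\label{dir}
|h_n(z)|\leq\prod_{j=1}^d\min\Big(1,\frac{\pi}{[z_j]_n}\Big)\leq\prod_{j=1}^d\frac{1+\pi}{1+[z_j]_n}.
\end{equation}
For $x,t\in nE$, the reverse triangle inequality on $\Rset/2\pi n\Zset$ gives
\[
[x_j\pm t_j]_n\geq\big|[x_j]_n-[t_j]_n\big|=\big||x_j|-|t_j|\big| .
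\]
So the modulus of the integrand in \eqref{Kn} is at most
\[
D(x,y,t)=C\,|\tilde a(x)\tilde a(y)\tilde g(t)|\,\rho(x,t)\rho(y,t).
\]
Condition {\bf (H*)} says precisely that $\int D\,dt\in L^2(\Rset^{2d})$. In particular, $\int D\,dt$ is finite for almost every $(x,y)$. At such points $K_n(x,y)\to K(x,y)$ by dominated convergence. Since $|K_n|\leq\int D\,dt$, the convergence also holds in $L^2$. This proves (a).

In case (b), $a_n(x)g_n(t)\neq0$ forces $|x_j\pm t_j|\leq(1+\theta)\pi n$, and therefore $[x_j\pm t_j]_n\geq\frac{1-\theta}2|x_j\pm t_j|$. The same argument then applies with $w(x+t)w(y-t)$ in place of $\rho(x,t)\rho(y,t)$.

For the last assertion, apply (b) to $g\ind_{\theta E}$, which has the same limit kernel $K$, and use the linearity of $Z_n$ in $g$.
\end{proof}

\section{Convergence under the hypothesis {\bf (H)} alone}\label{sec:alone}

When they estimate the terms $I_{11}$ and $I_{12}$, \citet{LP} appeal to periodicity in order to keep only the values of $t$ for which the arguments of the Dirichlet kernels lie in $nE$. However, a shift of $t$ by a period changes $\tilde g(t)$, so the discarded part is not controlled by {\bf (H)}. For bounded $g$, we show that this part is negligible when $\alpha+\beta<-(d-1)/2$, and that this threshold cannot be raised when $d\geq2$.

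\subsection{A general result in dimension $d$}

\begin{prop}\label{bounded}
Assume {\bf (A)} and {\bf (H)}. If $g$ is bounded and $\alpha+\beta<-(d-1)/2$, then \eqref{cv} holds.
\end{prop}

\begin{proof}
Write $h_n'=h_n\ind_{nE}$ and $h_n''=h_n-h_n'$. Define $K_n'$ as in \eqref{Kn}, with $h_n'$ in place of $h_n$. We have $|h_n'|\leq Cw$ by \eqref{dir}, so the dominated convergence argument above gives $K_n'\to K$ in $L^2$.

Let $S$ be the integral operator on $L^2(\Rset^d)$ with kernel $|a_n(x)h_n'(x-t)|\,|g_n(t)|^{1/2}$, and define $T$ in the same way from $h_n''$. Then $|K_n-K_n'|(-x,y)$ is bounded by the kernel of $ST^*+TS^*+TT^*$. In terms of operator and Hilbert--Schmidt norms,
\[
\|K_n-K_n'\|_2\leq2\|S\|\,\|T\|_{HS}+\|T\|_{HS}^2,
\qquad
\|S\|^4\leq\|SS^*\|_{HS}^2\leq CJ(F,G).
\]
It remains to show that $\|T\|_{HS}\to0$.

If $x,t\in nE$ and $x-t\notin nE$, then $\pi n<|x_j-t_j|\leq\pi n+|x|_\infty$ for some $j$. For this index, $[x_j-t_j]_n\geq\pi n-|x|_\infty$. Integrating the square of \eqref{dir} thus gives
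\[
\int_{nE}|h_n''(x-t)|^2dt\leq\frac{C}{1+\pi n-|x|_\infty}.
\]
By {\bf (A)}, $F$ is integrable near the origin, and we may assume that it is not almost everywhere zero. By homogeneity, $\int_{|x|_\infty\leq r}F=cr^{2\alpha+d}$ with $2\alpha+d>0$. Finally, $|g_n(t)|\leq n^{2\beta}\|g\|_\infty$. Therefore, for $n\geq2$,
\[
\|T\|_{HS}^2\leq Cn^{2\beta}\int_0^{\pi n}\frac{r^{2\alpha+d-1}}{1+\pi n-r}\,dr\leq Cn^{2\alpha+2\beta+d-1}\log n\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{An anisotropic counterexample in dimension $d\geq2$}

In the following model, $F$ and $G$ are carried by two cones that meet only at the origin in $\Rset^d$. This is what makes {\bf (H)} hold. On the torus the cones meet again, at a point where $F$ is singular.

\begin{prop}\label{counter}
Let $d\geq2$, $\alpha=-(d-1)/2$ and $0<\beta<1/4$. There exist even non-negative functions $a\in L^2(E)$ and $g$, with $\sum_k|g_k|<\infty$, which satisfy {\bf (A)} and {\bf (H)} and for which $\Esp Z_n^2\to\infty$. Moreover $(Z_n)$ is not tight, so it has no limit in law.
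\end{prop}

For $d\geq3$, these exponents also satisfy the usual condition $\alpha+\beta<-d/4$ of the non-central regime.

\begin{proof}
\emph{The model.} Fix $0<\varepsilon<\beta$ and write $x=(x_1,x')\in\Rset\times\Rset^{d-1}$. Let $b=(\frac12,\dots,\frac12)$ be the center of the cube $V=[\frac14,\frac34]^{d-1}$. The function
\[
\varphi(z)=|z-b|_\infty^{\varepsilon-(d-1)}\ind_{V\setminus\{b\}}(z)
\]
is integrable on $\Rset^{d-1}$. Let $\psi\geq0$ be smooth, supported in $V$ and equal to $1$ near $b$. Put
\[
F(x)=|x_1|^{1-d}\varphi(x'/x_1),\qquad G(t)=|t_1|^{2\beta}\psi(-t'/t_1),
\]
with the value $0$ when the first coordinate vanishes. Take
\[
\tilde a=\sqrt F,\qquad L_1=1,\qquad\tilde g=G,\qquad L_2(t)=(\pi^2-t_1^2)_+^\varepsilon .
\]
Then {\bf (A)} holds. For $m\in\{1,2\}$ and measurable $q\geq0$, the substitution $x'=x_1z$ gives
\begin{equation}\label{marg}
\int_{\Rset^d}F(x)\,q(x_m)\,dx\leq4\|\varphi\|_1\int_\Rset q(r)\,dr .
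\end{equation}
In particular $a\in L^2(E)$.

\medskip
\emph{The coefficients are summable.} Let $\chi\in C_c^\infty(\Rset^d)$ be equal to $1$ on $E$. Since $G$ is smooth away from the origin, $G_0(t)=(\chi(t)-\chi(2t))G(t)$ belongs to $C_c^\infty$, and
\[
\chi(t)G(t)=\sum_{j\geq0}2^{-2\beta j}G_0(2^jt).
\]
The Fourier transforms of the functions $G_0(2^j\cdot)$ all have the same $L^1$ norm. Hence $\chi G$ has an integrable Fourier transform. So does $(\pi^2-r^2)_+^\varepsilon$ on $\Rset$: by Poisson's integral, its transform is a multiple of $|\xi|^{-\varepsilon-1/2}$ times the Bessel function of order $\varepsilon+1/2$ at $\pi|\xi|$, and is thus $O(|\xi|^{-1-\varepsilon})$.

The product $\chi GL_2$ equals $g$ on $E$ and vanishes elsewhere. Its Fourier transform $\hat g$ is a convolution, in the first variable, of the two transforms above, and is therefore integrable. As $g=g\chi$, the function $\hat g$ is a multiple of $\hat g*\hat\chi$. Since $\sup_\xi\sum_k|\hat\chi(k-\xi)|<\infty$, we get $\sum_k|g_k|<\infty$.

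\medskip
\emph{Condition {\bf (H)} holds.} By Minkowski's inequality, $J(F,G)^{1/2}$ is subadditive in $G$, and by symmetry also in $F$. We may therefore restrict each of $F$ and $G$ to a half-space where the first coordinate has a fixed sign.

We have $x_1x_2>0$ when $F(x)>0$, and $t_1t_2<0$ when $G(t)>0$. After the restriction, there is thus a fixed $j\in\{1,2\}$ such that $x_jt_j<0$ whenever $F(x)G(t)>0$. Let $m=3-j$. On these sets,
\[
|x_j-t_j|=|x_j|+|t_j|,\qquad|x_j|\geq|x_m|/4,\qquad G(t)\leq C|t_j|^{2\beta}.
\]
Let $v(r)=(1+|r|)^{-1}$ and $p(r)=(1+|r|)^{2\beta-1}$. In the integral defining $M$, each coordinate other than $t_1$ and $t_2$ contributes at most $\|v\|_2^2$. Hence, when $F(x)F(y)>0$,
\begin{align*}
M(x,y)&\leq C\,(v*v)(x_m-y_m)\int_0^\infty\frac{s^{2\beta}\,ds}{(1+|x_j|+s)(1+|y_j|+s)}\\
&\leq C\,(v*v)(x_m-y_m)\sqrt{p(x_m)p(y_m)},
\end{align*}
by the Cauchy--Schwarz inequality. Now \eqref{marg} and \eqref{young} give $J(F,G)\leq C\|p\|_2^2\|v\|_{4/3}^4$. This is finite because $\beta<1/4$.

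\medskip
\emph{The variance diverges.} Let $\delta=1/(3d)$ and
\begin{align*}
B&=\{x:\ \pi n-\delta\leq x_1\leq\pi n,\ |x'-x_1b|_\infty\leq\delta\},\\
B'&=\{(x_1,-x'):\ x\in B\}.
\end{align*}
Both sets lie in $nE$. For large $n$,
\begin{gather*}
\int_BF=\int_{\pi n-\delta}^{\pi n}\int_{|z-b|_\infty\leq\delta/x_1}\varphi(z)\,dz\,dx_1\geq cn^{-\varepsilon},\\
\int_{B'}g_n(t)\,dt\geq cn^{2\beta}\int_0^\delta(s/n)^\varepsilon ds\geq cn^{2\beta-\varepsilon}.
\end{gather*}
If $x\in B$ and $t\in B'$, then $|x+t-(2\pi n,0,\dots,0)|_\infty\leq3\delta$. Every phase in the sum defining $h_n(x+t)$ is then within $1$ of $2\pi\Zset$, so $\operatorname{Re}h_n(x+t)\geq\cos1>1/2$.

Integrate $K_n$ against $\tilde a(x)\tilde a(y)\ind_B(x)\ind_B(-y)$, a function whose $L^2$ norm is $\int_BF$. Since $h_n(-z)=\overline{h_n(z)}$ and $g_n(t)\geq0$, we obtain
\begin{align*}
\|K_n\|_2\int_BF&\geq\int g_n(t)\Big|\int_BF(x)h_n(x+t)\,dx\Big|^2dt\\
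&\geq\frac14\Big(\int_BF\Big)^2\int_{B'}g_n(t)\,dt .
\end{align*}
Thus $\|K_n\|_2\geq cn^{2(\beta-\varepsilon)}$. The kernel $K_n$ is symmetric because $g$ is even, so \eqref{iso} gives $\Esp Z_n^2=2\|K_n\|_2^2\to\infty$.

Finally, diagonalizing the quadratic form gives $Z_n=\sum_i\lambda_i(\xi_i^2-1)$, with independent standard normal variables $\xi_i$. Hence
\[
\Esp Z_n^4=12\Big(\sum_i\lambda_i^2\Big)^2+48\sum_i\lambda_i^4\leq15\,(\Esp Z_n^2)^2 .
\]
By the Paley--Zygmund inequality, $Z_n^2\geq\frac12\Esp Z_n^2$ with probability at least $1/60$. So $(Z_n)$ is not tight.
\end{proof}

\end{document}
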